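\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}

\begin{document}
\title[Ordinary and graded PI-exponents of superalgebras]
{On the coincidence of ordinary and graded PI-exponents of Lie and Jordan superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the ordinary and the graded codimensions of Lie and Jordan superalgebras over a field of characteristic zero. We prove that every such superalgebra, of any dimension, has an ordinary PI-exponent, and that it equals the graded PI-exponent. Moreover, an exponential bound for one ordinary codimension of large degree implies almost the same bound for all graded codimensions of sufficiently large degree.
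\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $F$ is a field of characteristic zero. The identities of an $F$-algebra $A$ are measured by its codimensions $c_n(A)$. A superalgebra $A=A_0\oplus A_1$ also has graded codimensions $c_n^{gr}(A)$ (the definitions are recalled in Section 2), and
$$
c_n(A)\le c_n^{gr}(A)\le 2^nc_n(A).
$$
The basic questions about these sequences are whether the limits
$$
exp(A)=\lim_{n\to\infty}\sqrt[n]{c_n(A)},\qquad
exp^{gr}(A)=\lim_{n\to\infty}\sqrt[n]{c^{gr}_n(A)}
$$
exist and how they are related.

For associative PI-algebras the codimensions are exponentially bounded \cite{Reg}, and $exp(A)$ exists and is an integer \cite{GZ99}, as Amitsur had conjectured. The same holds for finite dimensional Lie algebras \cite{Z02} and Jordan algebras \cite{GSZ}. Integrality fails for infinite dimensional Lie algebras \cite{ZM} and for finite dimensional Lie superalgebras \cite{GZ12}. For general non-associative algebras with exponentially bounded codimensions even existence fails \cite{Z14}.

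For Lie superalgebras the existence problem has been treated class by class. In the finite dimensional simple case, Giambruno and Zaicev \cite{GZ12} proved that the ordinary exponent exists, and Repov\v s and Zaicev \cite{RZ16} proved that the graded one exists. Zaicev and Repov\v s \cite{ZR24} ask whether both exist for every finite dimensional solvable Lie superalgebra. Our starting point is the paper \cite{RZ13}, which deals with the Grassmann envelope of a finite dimensional simple $\Z_2$-graded Lie algebra $L$ over an algebraically closed field. There both exponents are computed, and both turn out to be $\dim L$. The two exponents also agree in the solvable example computed in \cite{RZ18}.

We show that this is a general law. No assumption on dimension, structure or growth is needed.

\begin{theorem}\label{t1}
Let $A$ be a Lie or Jordan superalgebra over a field of characteristic zero. Then the limits $exp(A)$ and $exp^{gr}(A)$ exist in $[0,\infty]$, and
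$$
exp(A)=exp^{gr}(A).
$$
\end{theorem}

We deduce Theorem \ref{t1} from the following statement, in which the threshold $N$ depends neither on the superalgebra nor on the field.

\begin{theorem}\label{t2}
For any real numbers $1\le a<b$ there is an integer $N=N(a,b)$ with the following property. If $A$ is a Lie or Jordan superalgebra over a field of characteristic zero and $c_m(A)\le a^m$ for at least one $m\ge N$, then
$$
c_n^{gr}(A)\le b^n\quad\text{for all } n\ge m^2.
$$
\end{theorem}

Our third result identifies the common value of the exponents. To a pair of Young diagrams with $n$ boxes in total we attach its \emph{shape}. This is the probability measure on $[-1,1]$ to which every box $(i,j)$ contributes the mass $1/n$ at the point $(j-i)/n$. A metric on such measures is defined in Section 2.

\begin{theorem}\label{t3}
Let $A$ be a non-nilpotent Lie or Jordan superalgebra over a field of characteristic zero. As $n\to\infty$, the sets of shapes occurring in the graded cocharacters of $A$ of degree $n$ converge in the Hausdorff metric to a compact set $\Omega(A)$, and
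$$
\log exp(A)=\sup_{\omega\in\Omega(A)}\Big(-1-\int\log|t|\,d\omega(t)\Big).
$$
If $exp(A)<\infty$, then the graded colength of $A$ grows subexponentially.
\end{theorem}

Let us list some consequences. Theorem \ref{t1} answers the question of \cite{ZR24}, and it covers Lie and Jordan algebras as the case $A_1=0$. It also turns every computation of a graded exponent into a computation of the ordinary one. Thus $exp(b(2))=3+2\sqrt3$ by \cite{RZ15}, and the solvable superalgebras $S(t)$ of \cite{ZR24} have ordinary exponent $2t$ for even $t$ and $2t-1$ for odd $t$. Next, passing to the Grassmann envelope does not change graded codimensions (see \cite[Lemma 2]{RZ13}; the change of signs used there works in any $\Z_2$-graded algebra). Hence
$$
exp(G(B))=exp^{gr}(B)
$$
for every $\Z_2$-graded Lie or Jordan algebra $B$. Finally, by Theorem \ref{t2}, an inequality $exp(A)<b$ is always forced by finitely many ordinary identities of $A$, namely by its multilinear identities of one suitable degree.

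The sign in the rule $xy=\pm(-1)^{|x||y|}yx$ is essential for the equality of the exponents. For instance, the $\Z_2$-graded Lie algebra $sl_2\otimes F\Z_2$ has ordinary exponent $3$ and graded exponent $6$.

The lower bounds in \cite{RZ13,RZ16} are obtained by gluing short non-identities into long ones, which uses simplicity. We go in the opposite direction. Proposition \ref{p1} transfers a shape from the graded cocharacter to the ordinary one. Proposition \ref{p2} transfers it from any degree to any smaller degree. Proposition \ref{p3} bounds the codimensions in terms of shapes. The two transfers use Jucys--Murphy elements. Their use in asymptotic representation theory is well established (see, for example, \cite{Bi}), and our scaling of diagrams is that of Vershik and Kerov \cite{VK}.

\section{Basic notions and constructions}

General references are \cite{GZbook} for codimensions and \cite{JK} for symmetric groups. Let $P_n$ be the space of multilinear non-associative polynomials in $z_1,\ldots,z_n$, and let $P_n(A)$ be its quotient by the identities of $A$. Then $c_n(A)=\dim P_n(A)$, and the character $\chi_n(A)$ of the $S_n$-module $P_n(A)$ is the $n$-th cocharacter of $A$. We write $d_\nu$ for the degree of the irreducible character labelled by a partition $\nu$, and we identify partitions with their diagrams.

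Now let $A$ be $\Z_2$-graded and let $Q\subseteq[n]=\{1,\ldots,n\}$. Declare $z_i$ odd for $i\in Q$ and even otherwise. Let $P_Q(A)$ be the quotient of $P_n$ by the corresponding graded identities, and let $f_Q$ be the image of $f\in P_n$ in it. Put
$$
P_n^{gr}(A)=\bigoplus_{Q\subseteq[n]}P_Q(A),\qquad c_n^{gr}(A)=\dim P_n^{gr}(A).
$$
A permutation $\sigma$ maps $P_Q(A)$ onto $P_{\sigma Q}(A)$, so $P_n^{gr}(A)$ is an $S_n$-module. The map $f\mapsto\sum_Qf_Q$ embeds $P_n(A)$ in it as a submodule.

The stabilizer $Y_Q$ of $Q$ permutes the even and the odd variables separately. Its irreducible modules are labelled by pairs $(\lambda,\mu)$ with $\lambda\vdash n-|Q|$ and $\mu\vdash|Q|$. Let $m_{\lambda,\mu}$ be the multiplicity of such a module in $P_Q(A)$, and let $\Omega_n(A)$ be the set of pairs with $n$ boxes and $m_{\lambda,\mu}\ne0$. The graded codimension and the graded colength are
\begin{equation}\label{e1}
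c_n^{gr}(A)=\sum_{(\lambda,\mu)\in\Omega_n(A)}\binom n{|\mu|}m_{\lambda,\mu}d_\lambda d_\mu,
\qquad l_n^{gr}(A)=\sum_{(\lambda,\mu)\in\Omega_n(A)}m_{\lambda,\mu}.
\end{equation}

We call $A$ a Lie (Jordan) superalgebra if its Grassmann envelope $G(A)=A_0\otimes G_0\oplus A_1\otimes G_1$ is a Lie (Jordan) algebra. Homogeneous elements then satisfy
\begin{equation}\label{e2}
xy=\kappa(-1)^{|x||y|}yx,
\end{equation}
with $\kappa=-1$ in the Lie case and $\kappa=1$ in the Jordan case. Operators on $A$ act on the right, $xR_a=xa$. Commutators and derivations are understood in the super sense. The signs $\pm$ below depend only on parities, and their values will not matter.

In the Lie case $R_a$ is a derivation and $[R_a,R_b]=R_{ab}$. In the Jordan case $D_{a,b}=[R_a,R_b]$ is a derivation and
$$
R_aR_bR_c\pm R_cR_bR_a\pm R_{(ac)b}=R_{ab}R_c\pm R_{bc}R_a\pm R_{ac}R_b
$$
(apply \cite[Chapter I]{Jac} to $G(A)$). For a derivation $D$ we have $[R_a,D]=R_{aD}$, and therefore $[D_{a,b},D]=D_{a,bD}\pm D_{aD,b}$. Reorder $R_cR_bR_a$ in the displayed identity to $R_aR_bR_c$, and move the resulting derivations to the left. The two terms $R_aR_bR_c$ add up, as they do in a Jordan algebra, and we obtain
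\begin{equation}\label{e3}
R_aR_bR_c\in {\rm Span}\langle D_{x,y}R_z,\ R_{xy}R_z,\ R_{(xy)z}\rangle,
\end{equation}
where $(x,y,z)$ runs over the permutations of $(a,b,c)$.

The \emph{content} of a box $(i,j)$ is $c=j-i$. The shape of a pair $(\lambda,\mu)$ with $n$ boxes is denoted by $\omega_{\lambda,\mu}$, and $\omega_\nu=\omega_{\nu,\emptyset}$. For probability measures on $[-1,1]$ put
$$
p_j(\omega)=\int t^j\,d\omega(t),\qquad
\rho(\omega,\omega')=\sum_{j\ge1}4^{-j}|p_j(\omega)-p_j(\omega')|.
$$
The metric $\rho$ defines the weak topology, so this space of measures is compact. Note that $p_j(\omega_{\lambda,\mu})=n^{-j-1}\sum c^j$, where the sum is over all boxes of both diagrams. Adding a box to a pair with $n-1\ge1$ boxes changes $p_j$ by at most $(j+2)/n$. Hence
\begin{equation}\label{e4}
\text{adding the $n$-th box moves the shape by at most $2/n$.}
\end{equation}
Finally, for $\eps>0$ define
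$$
h_\eps(\omega)=-1-\frac12\int\log(t^2+\eps)\,d\omega(t),\qquad
h(\omega)=-1-\int\log|t|\,d\omega(t).
$$
Each $h_\eps$ is uniformly continuous with respect to $\rho$, and $h_\eps$ increases to $h$ as $\eps$ decreases to $0$. For a limit of diagrams with $d$ rows of relative lengths $x_1,\ldots,x_d$ one has $e^h=\prod x_i^{-x_i}$. This is the function $\Phi$ used in \cite{GZ12,RZ16}.

\section{Cocharacters of Lie and Jordan superalgebras}

We need the following classical theorem of Jucys and Murphy (see \cite{OV}).

\begin{lemma}\label{l1}
Let $X_i=\sum_{l<i}(l\ i)\in\Q S_n$. For every $j\ge0$ the element $\sum_{i=1}^nX_i^j$ is central. It acts on the irreducible module labelled by $\nu$ as the scalar $\sum c^j$, where $c$ runs over the contents of the boxes of $\nu$. \hfill$\Box$
\end{lemma}

Let $X_i^Q$ be the sum of those $(l\ i)$, $l<i$, for which $z_l$ and $z_i$ have the same parity with respect to $Q$. Applying Lemma \ref{l1} to both factors of $Y_Q$, we see that
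\begin{equation}\label{e5}
\frac1n\sum_{i=1}^n\big(X_i^Q/n\big)^j\ \text{ acts on the module $(\lambda,\mu)$ as }\ p_j(\omega_{\lambda,\mu}).
\end{equation}

We can use norms although $F$ is arbitrary. Suppose that a finite group acts on an $F$-space and that $v$ is a non-zero vector. The $\Q$-span $W$ of the orbit of $v$ is finite dimensional. It carries an invariant positive definite form, which we normalize by $\|v\|=1$. The primitive central idempotents of a product $Y$ of symmetric groups have rational coefficients. Hence the same partitions occur in $\Q Yv$ and in $FYv$.

\begin{lemma}\label{l2}
Let a product $Y$ of symmetric groups act orthogonally on $W$, and let $\|v\|=1$. Let $T_j\in\Q Y$ be central elements, acting on an irreducible module $\pi$ as scalars $t_j(\pi)$, and let $p_j\in\Q$. Then for some $\pi$ occurring in $\Q Yv$ we have
$$
\sum_{j\ge1}4^{-j}|t_j(\pi)-p_j|\le\sum_{j\ge1}4^{-j}\|T_jv-p_jv\|.
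$$
\end{lemma}

\begin{proof}
Let $v=\sum v_\pi$ be the isotypic decomposition. It is orthogonal, so $\sum\|v_\pi\|^2=1$. By the Cauchy--Schwarz inequality,
$$
\sum_\pi\|v_\pi\|^2|t_j(\pi)-p_j|\le\|T_jv-p_jv\|.
$$
Multiplying by $4^{-j}$ and summing, we see that the required inequality holds on average over $\pi$.
\end{proof}

First we compare the graded cocharacter with the ordinary one. This step uses no identity except (\ref{e2}).

\begin{proposition}\label{p1}
Let $A$ be a $\Z_2$-graded algebra satisfying (\ref{e2}), and let $(\lambda,\mu)\in\Omega_n(A)$. Then $\chi_n(A)$ contains a partition $\nu$ with
$$
\rho(\omega_\nu,\omega_{\lambda,\mu})\le n^{-1/2}.
$$
\end{proposition}

\begin{proof}
Let $e$ be the operator on $P_n^{gr}(A)$ which projects each $P_Q(A)$ with $|Q|=|\mu|$ onto its $(\lambda,\mu)$-isotypic component and annihilates the other $P_Q(A)$. It commutes with $S_n$. Choose a monomial $w\in P_n$ and a set $Q_0$ with $ew_{Q_0}\ne0$.

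Regard $w$ as a binary tree with $n-1$ internal nodes. For such a node $x$, put $s_x(Q)=-1$ if both factors at $x$ are odd with respect to $Q$, and $s_x(Q)=1$ otherwise. Let $w^T$ be obtained from $w$ by interchanging the two factors at all nodes of a set $T$. By (\ref{e2}), $(w^T)_Q=\kappa^{|T|}\prod_{x\in T}s_x(Q)\,w_Q$. Hence the ordinary polynomial
$$
f=2^{1-n}\sum_T\kappa^{|T|}\prod_{x\in T}s_x(Q_0)\,w^T
$$
satisfies $f_Q=w_Q$ if $s_x(Q)=s_x(Q_0)$ for all $x$, and $f_Q=0$ otherwise. Put
$$
\mathcal Q=\{Q:\ |Q|=|\mu|,\ s_x(Q)=s_x(Q_0)\text{ for all }x\},\qquad
v=ef=\sum_{Q\in\mathcal Q}ew_Q\ne0.
$$
Since $FS_nv$ is a homomorphic image of $FS_nf\subseteq P_n(A)$, it is enough to find $\nu$ in $FS_nv$.

We claim that $[n]$ can be split into blocks $B$ in such a way that
\begin{equation}\label{e6}
|Q\cap B|=q_B\in\{0,1\}\quad\text{for all }Q\in\mathcal Q,
\end{equation}
where $q_B$ does not depend on $Q$. At every node with $s_x(Q_0)=-1$, delete the two edges leading to its factors. The blocks are the non-empty sets of indices of variables in the resulting components. Let $Q\in\mathcal Q$. Inside a component, a node which has lost its edges is an even leaf, and every other internal node has at most one odd factor. By induction, the parity of a node, taken in $\{0,1\}$, equals the number of odd variables below it in its component. The top of a component is either a factor at a node with $s_x=-1$, and then it is odd, or it is the top of $w$, and then it has the parity of $|\mu|$. This proves (\ref{e6}).

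For $i\in[n]$ consider the involution acting on $P_Q(A)$ as $-1$ if $i\in Q$ and as $1$ otherwise. These involutions and $S_n$ generate a finite group. Let $W$ be the $\Q$-span of the orbit of $v$, with an invariant form as above. Then $W$ is the orthogonal sum of the subspaces $W_Q=W\cap P_Q(A)$. Write $X_i=X_i'+X_i''$, where $X_i'$ acts on $W_Q$ as $X_i^Q$. Both $X_i$ and $X_i'$ have norm at most $n$, and $X_i'$ preserves every $W_Q$. We show that
\begin{equation}\label{e7}
\|X_i''u\|\le\sqrt{2n}\,\|u\|\quad\text{for }\ u=\sum_{Q\in\mathcal Q}u_Q,\ \ u_Q\in W_Q.
\end{equation}
The component of $X_i''u$ in $W_{Q'}$ is a sum of terms $(l\ i)u_Q$, where $Q=(l\ i)Q'\in\mathcal Q$ contains exactly one of $l,i$.

Let $i\notin Q'$. Then $i\in Q$ and $Q'\cup\{i\}=Q\cup\{l\}$. By (\ref{e6}), the block $B(l)$ containing $l$ is the only block $B$ in which this set has more than $q_B$ elements, and it has at most two elements there. So there are at most two terms for a given $Q'$. Every $Q$ contributes to at most $n$ sets $Q'$. Hence the squared norms of these components add up to at most $2n\sum_{Q\ni i}\|u_Q\|^2$.

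Let $i\in Q'$. Then $i\notin Q$ and $Q'\setminus\{i\}=Q\setminus\{l\}$. Now $B(l)$ is the only block $B$ in which this set has fewer than $q_B$ elements. So $Q'$ determines $B(l)$, and there are at most $|B(l)|$ terms. By the Cauchy--Schwarz inequality, the squared norms of these components add up to at most
$$
\sum_{Q\not\ni i}\|u_Q\|^2\sum_{l\in Q}|B(l)|\le n\sum_{Q\not\ni i}\|u_Q\|^2,
$$
because distinct elements of $Q$ lie in distinct blocks. This proves (\ref{e7}).

The estimate (\ref{e7}) applies to all vectors $(X_i')^av$. Since
$$
X_i^j-(X_i')^j=\sum_{a=0}^{j-1}X_i^{j-1-a}X_i''(X_i')^a,
$$
we get $\|X_i^jv-(X_i')^jv\|\le jn^{j-1}\sqrt{2n}$. Put $T_j=n^{-j-1}\sum_iX_i^j$. By (\ref{e5}),
$$
\|T_jv-p_j(\omega_{\lambda,\mu})v\|\le j\sqrt{2/n}.
$$
As $\sqrt2\sum_jj4^{-j}<1$, the result follows from Lemmas \ref{l1} and \ref{l2}.
\end{proof}

From now on $A$ is a Lie or Jordan superalgebra. We construct a spanning set of $P_Q(A)$ in the spirit of Lazard elimination and of the Poincar\'e--Birkhoff--Witt theorem.

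Fix $Q\subseteq[n]$, a positive integer $K<n$, and a set $S$ of variables, which we call \emph{marked}. A multilinear monomial is \emph{light} if it has degree at most $K$ and contains no marked variable. Otherwise it is \emph{heavy}. We use the following terms.
\begin{itemize}
\item A \emph{root} is a marked variable, or a monomial of degree at most $4K$ in unmarked variables.
\item A \emph{twig} is an expression $R_a$ in the Lie case and $D_{a,b}$ in the Jordan case. Here $a,b$ are monomials in unmarked variables, and the whole expression has degree at most $2K$. Thus a twig acts as a derivation.
\item A \emph{branch} is a root together with a set of twigs, possibly empty.
\item A \emph{frame} is a set of $k$ branches in which every variable occurs exactly once, such that $k\le5k_0$, where $k_0$ is the number of heavy roots.
\end{itemize}
Every frame satisfies
\begin{equation}\label{e8}
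k\le5(|S|+n/K).
\end{equation}
Given a frame, apply to each root its twigs in some order, and call the results $u_1,\ldots,u_k$. An element $g(u_1,\ldots,u_k)\in P_Q(A)$ with $g\in P_k$ is called \emph{framed}. Let $\mathcal F_t$ be the span of the framed elements with at most $t$ twigs, and let $\mathcal F_{-1}=0$.

\begin{lemma}\label{l3}
Framed elements span $P_Q(A)$. Changing the order of twigs in a branch changes a framed element with $t$ twigs only by a sign modulo $\mathcal F_{t-1}$.
\end{lemma}

\begin{proof}
In this proof we also allow frames on subsets of the variables. By the Leibniz rule, a twig applied to a framed element gives a linear combination of framed elements with the same roots.

We show by induction on the degree that every heavy monomial $w$ is a linear combination of elements
\begin{equation}\label{e9}
f,\quad fR_a,\quad fR_aR_b,
\end{equation}
where $a,b$ are light and $f$ is framed with $k\le5k_0-4$. This gives the first assertion, since the elements (\ref{e9}) become framed when $a,b$ are regarded as additional roots.

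If $w$ is a marked variable or a product of two light monomials, then it is a heavy root, and $k=k_0=1$. Let $w$ be a product of two heavy monomials. A product of two elements (\ref{e9}) is framed with at most four additional roots. Its number of branches is at most $(5k_0'-4)+(5k_0''-4)+4=5(k_0'+k_0'')-4$, as required.

In the remaining case $w=\pm w'R_c$ with $w'$ heavy and $c$ light, and we only have to rewrite $fR_aR_bR_c$. In the Lie case all three operators are twigs. In the Jordan case we use (\ref{e3}). The operator $D_{x,y}$ is a twig. The terms $fR_{xy}R_z$ and $fR_{(xy)z}$ have the form (\ref{e9}) unless $xy$ or, respectively, $(xy)z$ is heavy. In that event they are framed with at most two additional roots, one of them heavy, so the inequality $k\le5k_0-4$ is preserved.

For the second assertion, interchange two adjacent twigs $D,D'$. The extra term contains $[D,D']$ in their place. This commutator is a linear combination of operators $E=R_a$ in the Lie case and $E=D_{a,b}$ in the Jordan case, of degree at most $4K$. If $E$ has degree at most $2K$, it is a twig, and we get a framed element with $t-1$ twigs. Otherwise regard the one or two monomials in $E$ as new roots. At least one of them is heavy, so $k\le 5k_0$ still holds. Distributing the twigs which follow $E$ by the Leibniz rule, we get framed elements with $t-2$ twigs.
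\end{proof}

For $J\subseteq[n]$, let $Y_{Q,J}$ be the subgroup of $Y_Q$ fixing every index outside $J$.

\begin{lemma}\label{l4}
{\rm (a)} Let $\varphi:P_Q(A)\to V$ be a homomorphism of $Y_Q$-modules. Suppose that $f\in P_Q(A)$ is a multilinear polynomial in the $z_i$, $i\in J$, and in $w_1,\ldots,w_k$, where the $w_j$ are multilinear polynomials in disjoint sets of the remaining variables. Then every pair occurring in $FY_{Q,J}\varphi(f)$ can be enlarged by $k$ boxes to a pair in $\Omega_{|J|+k}(A)$.

{\rm (b)} If $n\ge m\ge2$, then the shape of every pair in $\Omega_n(A)$ is within $6(n-m)/m$ of the shape of a pair in $\Omega_m(A)$.
\end{lemma}

\begin{proof}
(a) Replace each $w_j$ by a new variable of the same parity. The reverse substitution, followed by $\varphi$, is a $Y_{Q,J}$-homomorphism from a space $P_{Q'}(A)$ of degree $|J|+k$ to $V$. Its image contains $\varphi(f)$. Now apply the branching rule.

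(b) Let $n>m$, and let $\varphi$ be a surjection onto the irreducible module labelled by the given pair. Take a monomial $f$ with $\varphi(f)\ne0$. It contains a product $w_1$ of two variables. By (a), we can remove two boxes and add one so as to get a pair in $\Omega_{n-1}(A)$. By (\ref{e4}) the shape moves by at most $6/m$. Repeat this $n-m$ times.
\end{proof}

The next proposition gives a bound which does not depend on $n$.

\begin{proposition}\label{p2}
There is an absolute constant $C$ such that, for all $n\ge m\ge16$, the shape of every pair in $\Omega_n(A)$ is within $Cm^{-1/4}$ of the shape of a pair in $\Omega_m(A)$.
\end{proposition}

\begin{proof}
It suffices to treat the case $n\le2m$. The general case follows by passing through the degrees $2^rm,\ldots,2m,m$ and summing a geometric series. Put
$$
K=\lfloor n^{1/4}\rfloor\ge2,\qquad\theta=\frac mn+\frac{20}K>\frac12.
$$
We need a bound of the form ${\rm const}/K$. If $\theta>1$, it follows from Lemma \ref{l4}(b). So let $\theta\le1$.

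Let $\varphi:P_Q(A)\to V$ be a surjection onto the irreducible module labelled by the given pair $(\lambda,\mu)$. Use frames with $S=\emptyset$. Among the framed elements with non-zero image choose $f=g(u_1,\ldots,u_k)$ with the least number of twigs, and put $v=\varphi(f)$. By Lemma \ref{l3}, reordering the twigs within branches changes $v$ at most by a sign.

Call a branch \emph{long} if it has more than $K^2$ variables and \emph{short} otherwise. Let $R$ be the set of indices occurring in the roots of long branches. Then $|R|\le4K\cdot n/K^2=4n/K$. Split the remaining indices into blocks, one for each short branch and one for each twig of a long branch. Every block has at most $K^2$ elements.

Let $J$ be any union of blocks. In each long branch, apply first the twigs lying outside $J$, and regard the result as one polynomial $w_j$. Regard also each short branch lying outside $J$ as one polynomial $w_j$. By Lemma \ref{l4}(a) and (\ref{e8}),
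\begin{equation}\label{e10}
\begin{array}{c}
\text{every pair in $FY_{Q,J}v$ can be enlarged to a pair in $\Omega_{|J|+k'}(A)$}\\
\text{for some $0\le k'\le5n/K$.}
\end{array}
\end{equation}

We choose $J$ at random, taking the blocks independently with probability $\theta$. Equip $W=\Q Y_Qv$ with an invariant form such that $\|v\|=1$. Put $\xi_l=\theta^{-1}-1$ for $l\in J$ and $\xi_l=-1$ for $l\notin J$. These random variables are constant on blocks. Their values on distinct blocks are independent, with mean $0$ and variance $(1-\theta)/\theta\le1$. Therefore, for any non-random $a_1,\ldots,a_n\in W$ of norm at most $1$,
\begin{equation}\label{e11}
\Ex\Big\|\frac1n\sum_l\xi_la_l\Big\|
\le\frac{|R|}n+\frac1n\Big(\sum_{\text{blocks }B}|B|^2\Big)^{1/2}
\le\frac4K+\frac K{\sqrt n}\le\frac5K.
\end{equation}

For $i\in[n]$ put
$$
Z_i=\frac1nX_i^Q=\frac1n\sum_l(l\ i),\qquad
\widehat Z_i=\frac1n\sum_l(1+\xi_l)(l\ i),
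$$
where $l<i$ runs over the indices of variables of the same parity as $z_i$. Then $\|Z_i\|\le1$ and $\|\widehat Z_i\|\le2$. The vectors $Z_i^av$ are not random, so (\ref{e11}) gives $\Ex\|(\widehat Z_i-Z_i)Z_i^av\|\le5/K$. From the equality $\widehat Z_i^j-Z_i^j=\sum_{a<j}\widehat Z_i^{j-1-a}(\widehat Z_i-Z_i)Z_i^a$ we obtain
$$
\Ex\|(\widehat Z_i^j-Z_i^j)v\|\le5(2^j-1)/K.
$$
For $j\ge0$ put $T_j=\frac1n\sum_i(1+\xi_i)\widehat Z_i^j$ and $p_j=p_j(\omega_{\lambda,\mu})$. By (\ref{e5}),
$$
T_jv-p_jv=\frac1n\sum_i(1+\xi_i)(\widehat Z_i^j-Z_i^j)v+\frac1n\sum_i\xi_iZ_i^jv.
$$
Using $0\le1+\xi_i\le2$ in the first sum and (\ref{e11}) in the second, we get $\Ex\|T_jv-p_jv\|\le10\cdot2^j/K$. Hence we can fix $J$ such that
\begin{equation}\label{e12}
\sum_{j\ge0}4^{-j}\|T_jv-p_jv\|\le20/K.
\end{equation}

The operator $T_0$ is the scalar $\beta=|J|/(\theta n)\le2$. So $|\beta-1|\le20/K$, and consequently $m\le|J|\le m+40n/K$. By Lemma \ref{l1}, the element $T_j$ is central in $\Q Y_{Q,J}$ and acts on the module $(\bar\lambda,\bar\mu)$ as $\beta^{j+1}p_j(\omega_{\bar\lambda,\bar\mu})$. Also $|\beta^{j+1}-1|\le2^{j+1}|\beta-1|$. Thus Lemma \ref{l2} and (\ref{e12}) give a pair $(\bar\lambda,\bar\mu)$ in $FY_{Q,J}v$ with
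$$
\rho(\omega_{\bar\lambda,\bar\mu},\omega_{\lambda,\mu})\le60/K.
$$
Enlarge it as in (\ref{e10}). By (\ref{e4}) the shape moves by at most $20/K$, and the new degree lies between $m$ and $m+45n/K$. Lemma \ref{l4}(b) brings us to $\Omega_m(A)$ at a further cost of at most $540/K$.
\end{proof}

\section{Existence and coincidence of PI-exponents}

We now relate the functions $h_\eps$ to codimensions, beginning with the lower bound.

\begin{lemma}\label{l5}
For all $\nu\vdash n$ and $\eps>0$ we have $\log d_\nu\ge nh_\eps(\omega_\nu)-2\sqrt{n/\eps}$.
\end{lemma}

\begin{proof}
To a box of content $c$ assign the number $\zeta=\sqrt{c^2+\eps n^2}$. The product of these numbers is $n^ne^{-n-nh_\eps(\omega_\nu)}$. In view of the hook formula and of $n!\ge(n/e)^n$, it suffices to show that the product of the hook lengths is at most $e^{2\sqrt{n/\eps}}\prod\zeta$.

Let $r\le\sqrt n$ be the number of diagonal boxes of $\nu$. A box $(i,j)$ with $j>r$ has $i\le r$ and hook length at most $\nu_i-j+r$. Match it with the box $(i,\nu_i+r+1-j)$, whose content $c$ exceeds $\nu_i-j$. The hook length of the first box is at most $c+r\le\zeta(1+r/(n\sqrt\eps))$, where $\zeta$ belongs to the second box. This matching is a permutation of the boxes with $j>r$. The boxes with $i>r$ are treated symmetrically. All these boxes together give an extra factor of at most $e^{r/\sqrt\eps}$.

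A box with $i,j\le r$ has hook length $\ell=(\nu_i-i)+(\nu'_j-j)+1$, where $\nu'$ is the conjugate partition. These lengths add up to $rn$. Since $\ell\le n\sqrt\eps\,e^{\ell/(n\sqrt\eps)}\le\zeta e^{\ell/(n\sqrt\eps)}$, these boxes give another factor of at most $e^{r/\sqrt\eps}$.
\end{proof}

For the upper bound we cut the diagrams into strips. The \emph{level} of a box $(i,j)$ is $\min(i,j)$. The boxes of level $i$ in a diagram form a \emph{row strip} $\{(i,j):j\ge i\}$ and a \emph{column strip} $\{(j,i):j>i\}$. So a pair $(\lambda,\mu)$ with $n$ boxes has at most four non-empty strips of each level. Let $n_\alpha$ be the length of a strip $\alpha$. Put $x_\alpha=n_\alpha/n$ and $\eta(x)=-x\log x$, with $\eta(0)=0$, and define
$$
E_d=\sum_{{\rm level}(\alpha)\le d}\eta(x_\alpha),\qquad
\tau_d=\sum_{{\rm level}(\alpha)>d}x_\alpha.
$$
The numbers $E_d$ are non-negative and non-decreasing in $d$.

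\begin{lemma}\label{l6}
For every integer $D\ge1$ and every $\delta>0$ there is $\eps>0$ such that
$$
E_d+\tau_d(\log d-2)\le h_\eps(\omega_{\lambda,\mu})+\delta
$$
for all $1\le d\le D$ and all pairs $(\lambda,\mu)$ with $n\ge\eps^{-1/2}$ boxes.
\end{lemma}

\begin{proof}
The number $h_\eps(\omega_{\lambda,\mu})$ is the average of $-1-\frac12\log((c/n)^2+\eps)$ over the boxes. Take $\eps\le D^{-2}$. A box $(i,j)$ of level greater than $d$ has $|c|\le n/d$, because $ij\le n$. So its term is at least $\log d-2$.

The $j$-th box of a strip has $|c|\le j$. Since $1/n\le\sqrt\eps$, a strip $\alpha$ contributes to the average at least
$$
\int_0^{x_\alpha}\big(-1-\log(t+2\sqrt\eps)\big)\,dt=\eta(x_\alpha+2\sqrt\eps)-\eta(2\sqrt\eps).
$$
The function $\eta$ is uniformly continuous on $[0,3]$, so for small $\eps$ this is at least $\eta(x_\alpha)-\delta/(4D)$. There are at most $4D$ strips of level at most $d$.
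\end{proof}

Next we bound the multiplicities. As in \cite[Lemma 6]{RZ13}, we use symmetric and alternating sets of variables. In our situation there is no finite basis to substitute and the cocharacter need not lie in a hook, so we count frames instead of evaluations.

Let $\lambda^{(d)},\mu^{(d)}$ be the subdiagrams formed by the boxes of level at most $d$. Let $b_d\ge1$ be the product of the numbers of standard tableaux of the skew diagrams $\lambda/\lambda^{(d)}$ and $\mu/\mu^{(d)}$.

\begin{lemma}\label{l7}
For positive integers $K,d$ and for $\delta>0$ there are constants $U,U'\ge1$, depending only on $K,d,\delta$, with the following property. If $n>K$, $(\lambda,\mu)\in\Omega_n(A)$, $d'>d$ and $s=\tau_{d'}n$, then
$$
m_{\lambda,\mu}b_{d'}\le U'U^se^{(\delta+E_{d'}-E_d)n}\max_{k\le5(s+n/K)}c_k^{gr}(A).
$$
\end{lemma}

\begin{proof}
Fix $Q$ with $|Q|=|\mu|$. For each non-empty strip $\alpha$ of level at most $d'$, give the colour $\alpha$ to $n_\alpha$ variables. We use disjoint sets of variables, even ones for the strips of $\lambda$ and odd ones for the strips of $\mu$. Mark the remaining $s$ variables. Let $Y\subseteq Y_Q$ be the group of permutations which preserve the colours and fix the marked variables. Let $\chi$ be its linear character which is trivial on the factors corresponding to row strips and is the sign on the factors corresponding to column strips. Let $e_\chi\in FY$ be the corresponding idempotent.

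The diagrams $\lambda^{(d')},\mu^{(d')}$ are built by adding row strips and column strips alternately. By Pieri's rules, the module which they label contains $\chi$. The branching rule now gives
\begin{equation}\label{e13}
m_{\lambda,\mu}b_{d'}\le\dim e_\chi P_Q(A).
\end{equation}

For a frame $\Gamma$ with $k$ branches and $t$ twigs, let $V_\Gamma\subseteq\mathcal F_t/\mathcal F_{t-1}$ be spanned by the images of its framed elements. By Lemma \ref{l3} one order of the twigs suffices to span it, so $\dim V_\Gamma\le c_k^{gr}(A)$. These subspaces span $\bigoplus_t\mathcal F_t/\mathcal F_{t-1}$, which is isomorphic to $P_Q(A)$ as a $Y$-module. For $\sigma\in Y$ we have $e_\chi V_{\sigma\Gamma}=e_\chi\sigma V_\Gamma=e_\chi V_\Gamma$. By (\ref{e8}) and (\ref{e13}), it remains to show that the number of $Y$-orbits of frames is at most $U'U^se^{(\delta+E_{d'}-E_d)n}$.

An orbit is determined by its \emph{pattern}, the multiset of branches obtained by replacing every unmarked variable by its colour. Give a colour $\alpha$ the weight $e^{-\delta}$ if its level is at most $d$, and the weight $e^{-\delta}x_\alpha$ otherwise. Give the marked variables the weight $1$, and extend the weights multiplicatively. Every pattern has the weight
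\begin{equation}\label{e14}
e^{-\delta(n-s)}e^{-(E_{d'}-E_d)n}\ge e^{-(\delta+E_{d'}-E_d)n}.
\end{equation}

We estimate the total weight of all patterns. The weights of the colours add up to at most $4d+1$. A word of length $j$ has at most $4^j$ bracketings. So the coloured monomials of degree at most $4K$ have total weight at most $M=\sum_{j=1}^{4K}(16d+4)^j$, and the coloured twigs have total weight at most $M^2$. If some objects have weights $y_i\le e^{-\delta}$, then the finite multisets of these objects have total weight
$$
\prod_i(1-y_i)^{-1}\le e^{L\sum_iy_i},\qquad L=(1-e^{-\delta})^{-1}.
$$
Hence the multisets of twigs have total weight at most $U=e^{LM^2}$. The branches with unmarked roots have total weight at most $MU$, and the multisets of such branches have total weight at most $U'=e^{LMU}$.

A pattern consists of one such multiset of branches and of a multiset of twigs for each of the $s$ marked variables. So the total weight of the patterns is at most $U'U^s$. Comparing with (\ref{e14}), we get the required bound.
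\end{proof}

\begin{proposition}\label{p3}
Let $H\ge0$ and $0<\delta<1$. There are $\eps>0$ and $N_0$, depending only on $H$ and $\delta$, with the following property. If $n\ge N_0$ and $h_\eps(\omega_{\lambda,\mu})\le H$ for all $(\lambda,\mu)\in\Omega_n(A)$, then
$$
c_n^{gr}(A)\le e^{(H+6\delta)n}\max_{k\le\delta n}c_k^{gr}(A),\qquad
l_n^{gr}(A)\le e^{5\delta n}\max_{k\le\delta n}c_k^{gr}(A).
$$
If this hypothesis holds for all $n\ge m$, where $m\ge N_0$, then
\begin{equation}\label{e15}
c_n^{gr}(A)\le(8m)^me^{\gamma n}\quad\text{for all }n,\qquad\gamma=\frac{H+6\delta}{1-\delta}.
\end{equation}
\end{proposition}

\begin{proof}
Put $K=\lceil10/\delta\rceil$ and $r=\lceil(H+1)/\delta\rceil$. Write $U(d),U'(d)$ for the constants of Lemma \ref{l7}. Choose integers $8=d_0<d_1<\cdots<d_r$ successively, so that
\begin{equation}\label{e16}
\tau\le\frac\delta{10}\ \text{ and }\ \tau\log(2U(d_i))+\eta(\tau)\le\delta
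\quad\text{whenever }0\le\tau\le\frac{H+1}{\log d_{i+1}-2}.
\end{equation}
Take $\eps$ from Lemma \ref{l6} with $D=d_r$. Take $N_0>\max(K,\eps^{-1/2})$ so large that, for $n\ge N_0$, all the $U'(d_i)$ and the number of pairs of diagrams with $n$ boxes are at most $e^{\delta n}$.

Let $(\lambda,\mu)\in\Omega_n(A)$. Since $\log8>2$, Lemma \ref{l6} gives
$$
E_{d_i}\le H+\delta,\qquad\tau_{d_i}\le\frac{H+1}{\log d_i-2}\qquad(0\le i\le r).
$$
Hence $E_{d_{i+1}}-E_{d_i}\le\delta$ for some $i<r$. Put $d=d_i$, $d'=d_{i+1}$, $\tau=\tau_{d'}$ and $s=\tau n$. By (\ref{e16}) we have $5(s+n/K)\le\delta n$. With the notation $c^*=\max_{k\le\delta n}c_k^{gr}(A)$, Lemma \ref{l7} gives
\begin{equation}\label{e17}
m_{\lambda,\mu}b_{d'}\le U(d)^se^{3\delta n}c^*\le e^{4\delta n}c^*.
\end{equation}

The number $\binom n{|\mu|}d_\lambda d_\mu$ counts the standard fillings of the pair of diagrams by $1,\ldots,n$. Such a filling is determined by three data: the sets of entries of the strips of level at most $d'$, the distribution of the other $s$ entries between $\lambda$ and $\mu$, and two standard skew tableaux. By the usual bound for multinomial coefficients,
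$$
\binom n{|\mu|}d_\lambda d_\mu\le\frac{n!}{s!\prod_{{\rm level}(\alpha)\le d'}n_\alpha!}\,2^sb_{d'}
\le e^{(E_{d'}+\eta(\tau))n}\,2^sb_{d'}.
$$
Together with (\ref{e16}) and the first inequality in (\ref{e17}), this gives
$$
\binom n{|\mu|}m_{\lambda,\mu}d_\lambda d_\mu\le e^{(H+5\delta)n}c^*.
$$
Summing this inequality and (\ref{e17}) over all pairs, we obtain the first two assertions from (\ref{e1}).

We prove (\ref{e15}) by induction on $n$. For $n<m$ we have $c_n^{gr}(A)\le2^n4^nn!\le(8m)^m$. For $n\ge m$ we use the first assertion and the equality $H+6\delta+\gamma\delta=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $0<\delta<1$ so small that for $H=\log a+\delta$ the number $\gamma$ in (\ref{e15}) is less than $\log b$. Let $\eps$ and $N_0$ be given by Proposition \ref{p3}.

Suppose that $c_m(A)\le a^m$, where $m\ge\max(N_0,16)$. Let $n\ge m$ and $(\lambda,\mu)\in\Omega_n(A)$. By Propositions \ref{p2} and \ref{p1}, the ordinary cocharacter $\chi_m(A)$ contains a partition $\nu$ with
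\begin{equation}\label{e18}
\rho(\omega_\nu,\omega_{\lambda,\mu})\le(C+1)m^{-1/4}.
\end{equation}
Since $d_\nu\le c_m(A)$, Lemma \ref{l5} gives
\begin{equation}\label{e19}
h_\eps(\omega_\nu)\le\frac{\log c_m(A)}m+\frac2{\sqrt{\eps m}}.
\end{equation}
The function $h_\eps$ is uniformly continuous. Hence $h_\eps(\omega_{\lambda,\mu})\le H$ as soon as $m$ exceeds a bound depending only on $a$ and $b$. Then (\ref{e15}) holds. For $n\ge m^2$ it yields
$$
\sqrt[n]{c_n^{gr}(A)}\le(8m)^{1/m}e^\gamma.
$$
The right hand side is at most $b$ when $m$ exceeds another bound depending only on $a$ and $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $c_m(A)=0$ for some $m$, then $A$ is nilpotent and both exponents are $0$. Otherwise $a_0=\liminf\sqrt[n]{c_n(A)}\ge1$. If $a_0=\infty$, both limits are infinite, since $c_n(A)\le c_n^{gr}(A)$. If $a_0<a<b$, then $c_m(A)\le a^m$ for infinitely many $m$, and Theorem \ref{t2} gives $\limsup\sqrt[n]{c_n^{gr}(A)}\le b$. Therefore
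$$
\limsup_{n\to\infty}\sqrt[n]{c_n^{gr}(A)}\le\liminf_{n\to\infty}\sqrt[n]{c_n(A)}.
$$
Since $c_n(A)\le c_n^{gr}(A)$, both limits exist and are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Identify pairs with their shapes. All the sets $\Omega_n(A)$ are non-empty. Let $\Omega(A)$ be the set of limits of convergent sequences $\omega_i\in\Omega_{n_i}(A)$ with $n_i\to\infty$. The space of measures is compact. So $\Omega(A)$ is non-empty and compact, and each of its neighbourhoods contains $\Omega_n(A)$ for all large $n$. By Proposition \ref{p2}, every point of $\Omega(A)$ is within $Cm^{-1/4}$ of $\Omega_m(A)$ for all $m\ge16$. This proves the convergence.

Let $h^*$ be the supremum of $h$ on $\Omega(A)$. For $\omega\in\Omega(A)$ and $m\ge16$ we find, as in (\ref{e18}), a partition $\nu$ in $\chi_m(A)$ with $\rho(\omega_\nu,\omega)\le(C+1)m^{-1/4}$. The inequality (\ref{e19}) holds for every $\eps>0$. Letting $m\to\infty$ and then $\eps\to0$, we get $h^*\le\log exp(A)$.

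For the opposite inequality we may assume that $h^*<\infty$. Lemma \ref{l6} with $d=D=8$ and arbitrarily small $\delta$ shows that $h^*\ge0$. Take $H>h^*$ and $0<\delta<1$, and let $\eps$ be given by Proposition \ref{p3}. On $\Omega(A)$ we have $h_\eps\le h<H$. Hence $h_\eps\le H$ on $\Omega_n(A)$ for all $n$ starting from some $m\ge N_0$. By (\ref{e15}), $\log exp(A)\le\gamma$. Letting $\delta\to0$ and $H\to h^*$, we obtain the formula for the exponent.

With the same notation, Proposition \ref{p3} gives $l_n^{gr}(A)\le(8m)^me^{(5+\gamma)\delta n}$ for $n\ge m$. Since $\delta$ is arbitrarily small, the graded colength grows subexponentially.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} P. Biane, Representations of symmetric groups and free probability, Adv. Math. 138 (1998), 126--181.

\bibitem{GSZ} A. Giambruno, I. Shestakov, M. Zaicev, Finite-dimensional non-associative algebras and codimension growth, Adv. in Appl. Math. 47 (2011), 125--139.

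\bibitem{GZ99} A. Giambruno, M. Zaicev, Exponential codimension growth of PI algebras: an exact estimate, Adv. Math. 142 (1999), 221--243.

\bibitem{GZbook} A. Giambruno, M. Zaicev, Polynomial Identities and Asymptotic Methods, Math. Surveys Monogr. 122, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{GZ12} A. Giambruno, M. Zaicev, On codimension growth of finite-dimensional Lie superalgebras, J. London Math. Soc. (2) 85 (2012), 534--548.

\bibitem{Jac} N. Jacobson, Structure and Representations of Jordan Algebras, Amer. Math. Soc. Colloq. Publ. 39, Providence, RI, 1968.

\bibitem{JK} G. James, A. Kerber, The Representation Theory of the Symmetric Group, Addison-Wesley, Reading, MA, 1981.

\bibitem{Reg} A. Regev, Existence of identities in $A\otimes B$, Israel J. Math. 11 (1972), 131--152.

\bibitem{RZ13} D. Repov\v s, M. Zaicev, On identities of infinite dimensional Lie superalgebras, arXiv:1602.06085.

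\bibitem{RZ15} D. Repov\v s, M. Zaicev, Graded codimensions of Lie superalgebra $b(2)$, arXiv:1602.05792.

\bibitem{RZ16} D. Repov\v s, M. Zaicev, Graded PI-exponents of simple Lie superalgebras, Ark. Mat. 54 (2016), 147--156.

\bibitem{RZ18} D. Repov\v s, M. Zaicev, Codimension growth of solvable Lie superalgebras, arXiv:1810.04400.

\bibitem{VK} A. M. Vershik, S. V. Kerov, Asymptotic theory of characters of the symmetric group, Funct. Anal. Appl. 15 (1981), 246--255.

\bibitem{OV} A. M. Vershik, A. Yu. Okounkov, A new approach to the representation theory of the symmetric groups. II, arXiv:math/0503040.

\bibitem{Z02} M. Zaicev, Integrality of exponents of growth of identities of finite-dimensional Lie algebras, Izv. Math. 66 (2002), 463--487.

\bibitem{Z14} M. Zaicev, On existence of PI-exponents of codimension growth, Electron. Res. Announc. Math. Sci. 21 (2014), 113--119.

\bibitem{ZM} M. Zaicev, S. Mishchenko, An example of a variety of Lie algebras with a fractional exponent, J. Math. Sci. (New York) 93 (1999), 977--982.

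\bibitem{ZR24} M. Zaicev, D. Repov\v s, Codimensions of identities of solvable Lie superalgebras, arXiv:2407.17122.

\end{thebibliography}

\end{document}
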